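\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2.8cm,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand\dd{\mathrm d}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\II{\mathbf 1}
\newcommand\En{\mathcal E}
\newcommand\Gin{\mathsf{Gin}}
\newcommand\GUE{\mathsf{GUE}}
\newcommand\LUE{\mathsf{LUE}}
\newcommand\lG{\EE\mu_{A^{\Gin}_n}}
\newcommand\lH{\EE\mu_{A^{\GUE}_n}}
\newcommand\lL{\EE\mu_{A^{\LUE}_n}}
\DeclareMathOperator\Tr{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the monotonicity of the logarithmic energy]
{A short proof of the monotonicity of the logarithmic energy\\for Gaussian random matrices}
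\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chafa\"{\i}, Dadoun, and Youssef computed the logarithmic energy of the mean empirical spectral distribution of the Gaussian unitary, complex Ginibre, and square Laguerre unitary ensembles, and deduced that the penalized energy is strictly decreasing and strictly convex in the dimension. We give a short proof of their three theorems by comparing consecutive dimensions. The two Hermitian models are treated together: in every dimension, the mean spectral distribution satisfies the Euler--Lagrange equation of the limiting law exactly, along polynomial perturbations of bounded degree. This requires no formula for the Hermite or Laguerre polynomials, and explains why the Laguerre energy is twice the Gaussian one. The Ginibre case reduces to a coin-tossing probability.
\end{abstract}
\maketitle

\section{Introduction}

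When the limit in a probabilistic limit theorem optimizes a functional, one may hope that the functional improves at each step of the convergence. This happens for entropy in the central limit theorem~\cite{ABBN}, and for free entropy in its free counterpart~\cite{Shl}. Chafa\"{\i}, Dadoun, and Youssef~\cite{CDY} discovered a similar behavior for random matrices, with the dimension in the role of time. The purpose of this note is to give a simple proof of their results.

For a probability measure $\mu$ on $\CC$ with finite second moment, put $m_p(\mu):=\int|x|^p\,\mu(\dd x)$. Its logarithmic energy and its penalized energies are
\[
\En(\mu):=-\iint\log|x-y|\,\mu(\dd x)\mu(\dd y),\qquad
\En^{(2)}_\lambda:=\En+\frac{m_2}{2\lambda},\qquad
\En^{(1)}:=\En+m_1.
\]
The semi-circle law minimizes $\En^{(2)}_1$ on $\RR$, the circular law minimizes $\En^{(2)}_{1/2}$ on $\CC$, and the square Marchenko--Pastur law minimizes $\En^{(1)}$ on $\RR_+$. The minima are $\frac34$, $\frac34$, and $\frac32$, see~\cite{HP,ST}.

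Given an $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let $\mu_A:=\frac1n\sum_k\delta_{\lambda_k}$. Let $A_n^{\GUE}$ be a random $n\times n$ Hermitian matrix with density proportional to $\ee^{-\frac n2\Tr(A^2)}$, let $A_n^{\Gin}$ be a random $n\times n$ complex matrix with density proportional to $\ee^{-n\Tr(AA^*)}$, and let $A_n^{\LUE}:=A_n^{\Gin}(A_n^{\Gin})^*$. Writing $\gamma$ for Euler's constant and $H_n:=\sum_{k=1}^n\frac1k$, we set
\[
u_n:=\log n+\gamma+\frac1{2n}-H_n,\qquad
c_k:=4^{-k}\binom{2k}k,\qquad
b_n:=\sum_{k=n+1}^\infty\frac{c_k}{k(k-1)}.
\]
The following statements are Theorems~1.1--1.3 of~\cite{CDY}.

\begin{theorem}[Gaussian unitary ensemble]\label{th:GUE}
The sequence $\En^{(2)}_1(\lH)$, $n\ge1$, is strictly decreasing and strictly convex, and is given by
\[
\En^{(2)}_1(\lH)=\frac34+\frac{u_n}2.
\]
\end{theorem}

\begin{theorem}[Complex Ginibre ensemble]\label{th:Gin}
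The sequence $\En^{(2)}_{1/2}(\lG)$, $n\ge1$, is strictly decreasing and strictly convex, and is given by
\[
\En^{(2)}_{1/2}(\lG)=\frac34+\frac{u_n+b_n}2=\En^{(2)}_1(\lH)+\frac{b_n}2.
\]
\end{theorem}

\begin{theorem}[Square Laguerre unitary ensemble]\label{th:LUE}
The sequence $\En^{(1)}(\lL)$, $n\ge1$, is strictly decreasing and strictly convex, and is given by
\[
\En^{(1)}(\lL)=\frac32+u_n=2\,\En^{(2)}_1(\lH).
\]
\end{theorem}

The proofs in~\cite{CDY}, which are the only earlier ones we know of, are three separate computations at fixed~$n$. They rely on the linearization formulas of Feldheim and Howell for Hermite and Laguerre polynomials, on Gauss's hypergeometric summation, and on a number of binomial identities. The authors ask for an easy argument for the factor $2$ in Theorem~\ref{th:LUE}.

We compute instead the change of energy from dimension $n$ to dimension $n+1$, at the scale where the potential $V$ does not depend on~$n$. For GUE and LUE, let $\nu_n$ be the mean spectral distribution at this scale. Our main observation, Lemma~\ref{lem:EL}, is that the first variation of
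\[
\nu\mapsto\En(\nu)+\frac1n\int V\,\dd\nu
\]
vanishes at $\nu_n$ in every direction $q(x)\ee^{-V(x)}\dd x$ of total mass zero, where $q$ is a polynomial of degree at most~$2n$. The direction $\nu_n-\nu_{n+1}$ is thus allowed both at $\nu_n$ and at $\nu_{n+1}$. Since $\En$ is quadratic, its increment along a segment is the average of its derivatives at the two ends, and the formulas follow. The factor $2$ appears as the ratio of the degrees of the potentials $x^2/2$ and~$x$. For the Ginibre ensemble, consecutive radial distributions are linked by a first-order differential relation, which we square and integrate. The only input from random matrix theory is the classical expression of the level densities.

Recurrences in the dimension are known for moments of the classical ensembles~\cite{CMOS,Abreu}, and have been used to prove the monotonicity of Laguerre moments in~\cite{Hutnik,BD}. Those results concern linear functionals of the spectral distribution, and we do not use them. Two standard devices enter Section~\ref{sec:herm}: the orthogonality of an orthogonal polynomial to its own divided difference, as in the derivation of ladder operators~\cite{CI}, and the symmetrization of the Cauchy kernel, as in loop equations~\cite{Joh}. The angular integration that opens Section~\ref{sec:Gin} is also the first step of~\cite{CDY} for that model, and Gamma variables already appear there.

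Concerning general entry distributions, Assiotis~\cite{Assiotis} has shown that the monotonicity can fail, both for Wigner matrices and for matrices with i.i.d.\ entries.

\medskip

Section~\ref{sec:prelim} collects notation and the level densities. Theorems~\ref{th:GUE} and~\ref{th:LUE} are proved in Section~\ref{sec:herm}, and Theorem~\ref{th:Gin} in Section~\ref{sec:Gin}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary facts}
All the measures whose energy we consider, signed or not, have bounded and exponentially decaying densities on the line or on the plane. The mutual energy
\[
\En(\mu,\nu):=-\iint\log|x-y|\,\mu(\dd x)\nu(\dd y)
\]
is therefore absolutely convergent, symmetric, and bilinear. We use two classical integrals:
\begin{equation}\label{eq:classical}
\int_0^\infty\ee^{-r}\log r\,\dd r=-\gamma,\qquad
\frac1{2\pi}\int_0^{2\pi}\log|r-s\ee^{\ii\theta}|\,\dd\theta=\log\max(r,s)\quad(r,s>0).
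\end{equation}

The sequences $u_n$ and $b_n$ tend to $0$, and their decrements are
\begin{equation}\label{eq:decr}
u_n-u_{n+1}=\frac1{2n}+\frac1{2(n+1)}-\log\frac{n+1}n,\qquad
b_n-b_{n+1}=\frac{c_{n+1}}{n(n+1)}.
\end{equation}
Both decrements are positive and strictly decreasing in $n$. Indeed, two integrations by parts show that the first equals $\int_0^1t(1-t)(n+t)^{-3}\,\dd t$, and for the second we have $c_{k+1}/c_k=\frac{2k+1}{2k+2}<1$. Hence $u_n$ and $b_n$ are strictly decreasing and strictly convex, and in each theorem only the formula remains to be proved.

\subsection{Level densities}
We describe the two Hermitian models by the following data.
\begin{center}
\medskip
\begin{tabular}{c|c|c|c}
$A_n$ & $p$ & $S$ & $V(x)=x^p/p$\\ \hline
$A_n^{\GUE}$\rule{0pt}{2.6ex} & $2$ & $\RR$ & $x^2/2$\\
$A_n^{\LUE}$\rule{0pt}{2.6ex} & $1$ & $\RR_+$ & $x$
\end{tabular}
\medskip
\end{center}
Let $w:=\ee^{-V}$ and $\omega(\dd x):=w(x)\,\dd x$ on $S$. Let $P_0,P_1,\dots$ be the real orthonormal polynomials of $\omega$, with $\deg P_k=k$, and let $K_n(x,y):=\sum_{k<n}P_k(x)P_k(y)$. This is the kernel of the orthogonal projection onto the polynomials of degree less than $n$, so
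\begin{equation}\label{eq:repro}
\int K_n(x,y)\,y^j\,\omega(\dd y)=x^j,\qquad0\le j<n.
\end{equation}
The two formulas below are classical, see~\cite[\S\S~5.7, 6.2, and 15.1]{Mehta}.
\begin{enumerate}
\item[(a)] For GUE and LUE, the mean empirical spectral distribution of $n^{1/p}A_n$ is
\begin{equation}\label{eq:level}
\nu_n(\dd x)=\frac1nK_n(x,x)\,\omega(\dd x).
\end{equation}
\item[(b)] For the Ginibre ensemble, with $\dd z$ the Lebesgue measure on $\CC$,
\begin{equation}\label{eq:levelGin}
\lG(\dd z)=\frac1\pi Q_n(n|z|^2)\,\dd z,\qquad\text{where}\quad Q_n(r):=\ee^{-r}\sum_{k<n}\frac{r^k}{k!}.
\end{equation}
\end{enumerate}
Each entry of $A_n^{\GUE}$ and of $A_n^{\Gin}$ has mean square modulus $1/n$. In both Hermitian models we thus have $\EE\Tr(A_n^p)=n$, that is,
\begin{equation}\label{eq:moment}
m_p(\EE\mu_{A_n})=1\qquad\text{and}\qquad\int V\,\dd\nu_n=\frac np.
\end{equation}

\section{Logarithmic energy of GUE and LUE}\label{sec:herm}

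In this section we prove Theorems~\ref{th:GUE} and~\ref{th:LUE} simultaneously. We begin with an identity that uses nothing but orthogonality.

\begin{lemma}\label{lem:kernel}
For $n\ge1$ and any polynomial $f$ of degree at most $2n$,
\[
\iint\frac{f(x)K_n(y,y)-f(y)K_n(x,x)}{x-y}\,\omega(\dd x)\omega(\dd y)=\int f'\,\dd\omega.
\]
\end{lemma}

\begin{proof}
With $D(x,y):=\frac{f(x)-f(y)}{x-y}$, the integrand is the sum of three polynomials:
\[
f(x)\,\frac{K_n(y,y)-K_n(x,y)}{x-y}
+f(y)\,\frac{K_n(x,x)-K_n(x,y)}{y-x}
+K_n(x,y)D(x,y).
\]
The first equals $f(x)\sum_{k<n}P_k(y)\frac{P_k(y)-P_k(x)}{x-y}$. Its integral in $y$ vanishes, because the $k$-th fraction is a polynomial in $y$ of degree less than $k$. By symmetry, the second also has integral zero.

Next, $D$ is a linear combination of monomials $x^iy^j$ with $i+j<2n$. In each of them one of the exponents is less than $n$. Applying~\eqref{eq:repro} in the corresponding variable gives
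\[
\iint K_n(x,y)\,x^iy^j\,\omega(\dd x)\omega(\dd y)=\int x^{i+j}\,\omega(\dd x).
\]
The third term therefore has integral $\int D(x,x)\,\omega(\dd x)=\int f'\,\dd\omega$.
\end{proof}

An integration by parts turns this identity into a statement about the energy.

\begin{lemma}[Euler--Lagrange equation in finite dimension]\label{lem:EL}
Let $n\ge1$ and $\eta:=q\,\omega$, where $q$ is a real polynomial of degree at most $2n$. If $\eta(S)=0$, then
\[
\En(\eta,\nu_n)=-\frac1{2n}\int V\,\dd\eta.
\]
\end{lemma}

\begin{proof}
We claim that $qw=(fw)'$ for a polynomial $f$ of degree at most $2n$ such that $fw$ vanishes at both ends of $S$. Since $(x^kw)'=(kx^{k-1}-x^{k+p-1})w$, we can remove the monomials of $q$ of degree at least $p-1$ one after the other, starting from the highest. For $p=1$ this gives $qw=(fw)'$, and then $f(0)=-\eta(S)=0$. For $p=2$ it gives $qw=(fw)'+cw$ with $c$ constant, and $\eta(S)=0$ forces $c=0$. This proves the claim.

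Let $0<\varepsilon\le1$. Integrating by parts in $x$, and then symmetrizing in $(x,y)$, we get
\begin{align*}
&-n\iint\log\bigl((x-y)^2+\varepsilon\bigr)\,\eta(\dd x)\nu_n(\dd y)
=\iint\frac{2(x-y)}{(x-y)^2+\varepsilon}\,f(x)K_n(y,y)\,\omega(\dd x)\omega(\dd y)\\
&\hspace{7em}=\iint\frac{(x-y)^2}{(x-y)^2+\varepsilon}\cdot\frac{f(x)K_n(y,y)-f(y)K_n(x,x)}{x-y}\,\omega(\dd x)\omega(\dd y).
\end{align*}
Dominated convergence applies as $\varepsilon\to0$. For the first integral we use $|\log(t^2+\varepsilon)|\le|\log t^2|+\log2$, and in the last one the first factor lies in $[0,1]$ while the second is a polynomial. By Lemma~\ref{lem:kernel} and two more integrations by parts,
\[
2n\,\En(\eta,\nu_n)=\int_Sf'w\,\dd x=\int_SV'fw\,\dd x=-\int_SV\,(fw)'\,\dd x=-\int V\,\dd\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:GUE} and~\ref{th:LUE}]
By~\eqref{eq:level}, the measure $\eta:=\nu_n-\nu_{n+1}$ satisfies the assumptions of Lemma~\ref{lem:EL} for $n$, hence also for $n+1$. Moreover $\int V\,\dd\eta=-1/p$ by~\eqref{eq:moment}. Therefore
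\[
\En(\nu_n)-\En(\nu_{n+1})=\En(\eta,\nu_n)+\En(\eta,\nu_{n+1})
=\frac1p\left(\frac1{2n}+\frac1{2(n+1)}\right).
\]
By scaling, $p\,\En(\EE\mu_{A_n})=p\,\En(\nu_n)+\log n$. Comparing with~\eqref{eq:decr}, we see that $p\,\En(\EE\mu_{A_n})-u_n$ does not depend on~$n$.

We evaluate this constant at $n=1$. Let $X,Y$ be independent with law $\nu_1$, and let $T$ be a standard exponential variable. If $p=1$, then $X,Y$ are standard exponential and $|X-Y|$ has the law of $T$. If $p=2$, then $X-Y$ is centered Gaussian with variance $2$. By polar coordinates, $|X-Y|^2$ then has the law of $4T\sin^2\Theta=T\,|1-\ee^{2\ii\Theta}|^2$, with $\Theta$ uniform on $[0,2\pi]$ and independent of $T$. In both cases~\eqref{eq:classical} gives
\[
p\,\En(\nu_1)=-\EE\log|X-Y|^p=-\EE\log T=\gamma=\tfrac12+u_1.
\]
Thus $p\,\En(\EE\mu_{A_n})=\frac12+u_n$ for all $n\ge1$, and by~\eqref{eq:moment},
\[
\En(\EE\mu_{A_n})+\frac1p\,m_p(\EE\mu_{A_n})=\frac1p\left(\frac32+u_n\right).
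\]
This is the formula of Theorem~\ref{th:GUE} for $p=2$, and that of Theorem~\ref{th:LUE} for $p=1$.
\end{proof}

\section{Logarithmic energy of complex Ginibre}\label{sec:Gin}

We turn to Theorem~\ref{th:Gin}. Let $T_1<T_2<\cdots$ be the points of a Poisson process of unit rate on $\RR_+$. Then $\PP(T_n>r)=Q_n(r)$, and $T_n$ has density $g_n(r):=-Q_n'(r)=r^{n-1}\ee^{-r}/(n-1)!$. Let $Z$ have law $\lG$. By~\eqref{eq:levelGin}, this law is rotation invariant, and $n|Z|^2$ has distribution function
\[
F_n(r):=\frac1n\int_0^rQ_n(s)\,\dd s=\frac1n\,\EE\min(T_n,r).
\]
In particular,
\begin{equation}\label{eq:m2}
m_2(\lG)=\frac1{n^2}\int_0^\infty rQ_n(r)\,\dd r=\frac1{n^2}\sum_{k<n}(k+1)=\frac12+\frac1{2n}.
\end{equation}
We first write the energy in terms of $F_n$ and find its limit.

\begin{lemma}\label{lem:radial}
For $n\ge1$,
\[
2\,\En(\lG)=\int_0^\infty\bigl(F_n(r)^2-\II_{\{r\ge n\}}\bigr)\frac{\dd r}r,
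\]
and this quantity tends to $\frac12$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$, and let $M:=\max(|Z|^2,|Z'|^2)$. Rotation invariance and~\eqref{eq:classical} give $2\,\En(\lG)=-\EE\log M$. Since $-\log M=\int_0^\infty(\II_{\{r\ge M\}}-\II_{\{r\ge1\}})\frac{\dd r}r$ and $\EE|\log M|<\infty$, Fubini's theorem yields
\[
2\,\En(\lG)=\int_0^\infty\bigl(F_n(nr)^2-\II_{\{r\ge1\}}\bigr)\frac{\dd r}r,
\]
which is the stated formula after a change of variable. By the law of large numbers, $F_n(nr)=\EE\min(T_n/n,r)$ tends to $\min(1,r)$. Also $F_n(nr)^2\le r^2$, and $1-F_n(nr)^2\le2\,\PP(|Z|^2>r)\le2/r$ by~\eqref{eq:m2} and Markov's inequality. By dominated convergence, the integral tends to $\int_0^1r\,\dd r=\frac12$.
\end{proof}

Next we compare two consecutive dimensions.

\begin{lemma}\label{lem:step}
For $n\ge1$,
\[
\int_0^\infty\bigl(F_n(r)^2-F_{n+1}(r)^2\bigr)\frac{\dd r}r=\frac1{n+1}-\frac{\frac12-c_{n+1}}{n(n+1)}.
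\]
\end{lemma}

\begin{proof}
The functions $n(n+1)(F_n-F_{n+1})$ and $rQ_n$ vanish at $0$ and have the same derivative, namely $(n+1)Q_n-nQ_{n+1}=Q_n-rg_n$. As $Q_n=nF_n'$, it follows that
\[
F_{n+1}=F_n-\frac{rF_n'}{n+1},\qquad\text{whence}\qquad
\frac{F_n^2-F_{n+1}^2}r=\frac{(F_n^2)'}{n+1}-\frac{rQ_n^2}{n^2(n+1)^2}.
\]
The first term on the right has integral $\frac1{n+1}$. For the second, we integrate by parts and use $r^2g_n=n(n+1)g_{n+2}$ to get
\[
\int_0^\infty rQ_n^2\,\dd r=\int_0^\infty r^2g_nQ_n\,\dd r=n(n+1)\,\PP(T'_{n+2}<T_n),
\]
where $(T'_k)$ is an independent copy of $(T_k)$. In the superposition of the two processes, the origins of the successive points are independent fair coin tosses. The event $T'_{n+2}<T_n$ occurs exactly when at least $n+2$ of the first $2n+1$ points come from $(T'_k)$. By symmetry, at least $n+1$ of them do so with probability $\frac12$. Hence
\[
\PP(T'_{n+2}<T_n)=\frac12-2^{-2n-1}\binom{2n+1}{n+1}=\frac12-c_{n+1}.\qedhere
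\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Gin}]
Put $a_n:=2\,\En^{(2)}_{1/2}(\lG)$, so that $a_n=2\,\En(\lG)+1+\frac1n$ by~\eqref{eq:m2}. Lemmas~\ref{lem:radial} and~\ref{lem:step} give
\begin{align*}
a_n-a_{n+1}
&=\frac1{n+1}-\frac{\frac12-c_{n+1}}{n(n+1)}-\log\frac{n+1}n+\frac1{n(n+1)}\\
&=\frac1{2n}+\frac1{2(n+1)}-\log\frac{n+1}n+\frac{c_{n+1}}{n(n+1)}.
\end{align*}
By~\eqref{eq:decr}, the sequence $a_n-u_n-b_n$ is therefore constant. Its limit is $\frac32$ by Lemma~\ref{lem:radial}, so $a_n=\frac32+u_n+b_n$ for all $n\ge1$.
\end{proof}

\end{document}
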